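# GUE spectral correlations in the late-time entanglement Hamiltonian of the Aubry-André-Harper model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entanglement Hamiltonian (EH) of free fermions in the delocalized Aubry-André-Harper chain has the local level statistics of the Gaussian unitary ensemble (GUE) at late times after a quench. The result covers subsystems of $N^\delta\le N_A\le N^{1-\delta}$ sites, for any $\delta>0$, and product initial states with independent random occupations. These include the Néel state with any fixed positive density of defects. Correlation functions of every order converge to those of the sine process. For occupations of mean $1/2$ we obtain the ramp and plateau of the spectral form factor in closed form. The ramp is longest at the center of the spectrum, and its length is fixed by the entanglement entropy $S_1$ through $L_R\simeq N_A^{3/2}/\sqrt{2(N_A\ln2-S_1)}$.

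## I. INTRODUCTION

Level repulsion and a ramp in the spectral form factor (SFF) are standard signs of quantum chaos. In interacting chains both develop in the entanglement spectrum after a quench [1,2].

Ahmed, Roy and Sharma [3] found numerically that interactions are not needed. They studied half of an Aubry-André-Harper (AAH) chain, for the Néel state and several mixed initial states. In the delocalized phase and at the critical point, the gap ratio of the single-particle EH saturates at its GUE value and the SFF develops a ramp. The ramp tends to lengthen with the entropy, and in the delocalized phase it is longest for the central levels.

Exact results have required much more randomness. For a Haar-random Gaussian state the correlation matrix belongs to a Jacobi ensemble [4,5]. For translation-invariant dynamics, Yu, Gong and Cirac [6] computed the late-time entropy as an expansion in the subsystem fraction, which does not resolve individual levels. We know of no earlier proof of Wigner-Dyson statistics for an entanglement spectrum generated from product states by a deterministic local Hamiltonian. The obstacle is that the correlation matrix has $N_A^2$ entries, while the state and the dephasing supply only $2N$ random numbers.

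In this article we give such a proof for the delocalized AAH chain, and we turn the observed trends of the ramp into formulas. The proof does not cover $N_A=N/2$, the critical point, or the defect-free Néel state.

We follow the general strategy of inserting a small Gaussian component [7], repeated over several scales as in the zigzag method [8]. Gaussian comparison with few random variables has recently been achieved for Anderson models by Yang and Yin [9], building on Ref. [10]. The ingredient specific to our problem is a fourth-moment law that holds simultaneously for *all* modes of the subsystem. It replaces any information about the eigenvectors of the EH.

Section II defines the model. Subsections III A–D state the theorem and derive its consequences, and Subsections III E–I prove it. Section IV concludes.

## II. MODEL AND METHODS

### A. Hamiltonian

On a ring of $N$ sites let

$$H=-\sum_j(c_j^\dagger c_{j+1}+\text{h.c.})+2\lambda\sum_j\cos(2\pi bj+\theta)\,c_j^\dagger c_j ,$$

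with $b=(\sqrt5-1)/2$ and $0<\lambda<1$. The single-particle energies are $\varepsilon_\alpha$, with real orthonormal eigenvectors $\psi_\alpha$. The spectrum of the infinite chain is $\Sigma$. The potential has a mismatch at the bond $(N,1)$, which we call the seam.

Fix $\delta>0$. The subsystem $A$ is an interval of $n=N_A$ sites at distance at least $\delta N$ from the seam, with

$$N^\delta\le n\le N^{1-\delta},\qquad \mu=n/N .$$

We write $P$ for restriction to $A$, $p_\alpha=P\psi_\alpha$, and $\langle Y\rangle=\operatorname{Tr}Y/n$.

### B. Spectral form factor

For EH levels $e_a$, the SFF and its connected part are

$$g(\tau)=\mathbb E\Big|\sum_a e^{-i\tau e_a}\Big|^2,\qquad g_c(\tau)=g(\tau)-\Big|\mathbb E\sum_a e^{-i\tau e_a}\Big|^2 .$$

The average is over initial states and late times.

### C. Entanglement Hamiltonian and correlation matrix

The initial correlation matrix is $C(0)=\operatorname{diag}(\nu_j)$. The $\nu_j\in[0,1]$ are independent, with arbitrary means $\bar\nu_j$ and a common fixed variance $\sigma^2>0$. Two cases are of particular interest.

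- **Balanced states:** $\bar\nu_j=1/2$. These include uniformly random occupation-number states and, apart from their trace normalization, the random diagonal states $C_R$ of Ref. [3].
- **Néel states with defects:** each occupation of the Néel state is flipped independently with a fixed probability $p\in(0,1)$.

At time $t$ the subsystem correlation matrix is

$$C_A=\sum_j\nu_j\,\phi_j\phi_j^\dagger,\qquad \phi_j=\sum_\alpha\omega_\alpha\psi_\alpha(j)\,p_\alpha,\qquad \omega_\alpha=e^{i\varepsilon_\alpha t},$$

and $\sum_j\phi_j\phi_j^\dagger=I$. The EH is $\ln[(1-C_A)/C_A]$ [11]; infinite levels, if any, are omitted.

The *late-time ensemble* is the limiting law of $C_A$ for $t$ uniform in $[0,T]$, as $T\to\infty$ at fixed $N$. By Lemma 1, for all but countably many $\lambda$, and then all but countably many $\theta$, it is obtained by taking the $\omega_\alpha$ independent and uniform on the circle. We fix such $\lambda$ and $\theta$. Our bounds are uniform in $\theta$, so one may also average over it.

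Put $\xi_j=(\nu_j-\bar\nu_j)/\sigma$ and $a_j=\mu^{-1/2}\phi_j\phi_j^\dagger$. Then

$$M=\frac{C_A-1/2}{\sigma\sqrt\mu}=M_0+\sum_j\xi_ja_j,\qquad M_0=\frac1\sigma\sum_j(\bar\nu_j-\tfrac12)a_j .$$

The eigenvalues $x_a$ of $M$ determine the EH levels:

$$e_a=-2\operatorname{artanh}(2\sigma\sqrt\mu\,x_a)=-4\sigma\sqrt\mu\,x_a\,[1+O(\mu x_a^2)].\tag{1}$$

An event holds *with high probability* (w.h.p.) if it fails with probability $O(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^{o(1)}Y$, w.h.p. when $X$ is random, uniformly in all parameters. Constants $C,c$ may change from line to line.

## III. NONEQUILIBRIUM DYNAMICS

### A. Level correlations at late times

Let $S_\rho(y)=\sin(\pi\rho y)/(\pi y)$ and $\rho_{sc}(E)=\sqrt{(4-E^2)_+}/2\pi$.

**Theorem.** *There are $c=c(\delta)>0$ and a probability density $\rho$, depending on $\omega$, such that the following hold w.h.p. over $\omega$.*

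*(a) Let $k\ge1$, $R\ge1$ and $\rho(E)\ge1/R$. Let $O$ be supported in $[-R,R]^k$, with all derivatives of order at most $C_k$ bounded by $R$. Then, for large $N$,*

$$\Big|\mathbb E_\xi\!\!\sum_{a_1,\dots,a_k\ \rm distinct}\!\!O\big(n(x_{a_1}-E),\dots,n(x_{a_k}-E)\big)-\int O(y)\det\big[S_{\rho(E)}(y_i-y_j)\big]\,d^ky\Big|\le R^{C_k}N^{-c}.$$

*(b) We have $\rho\prec1$ and $|\rho'|\le n^{1/2}\rho$. Any interval of length $1/n$ contains $O_\prec(1)$ of the $x_a$.*

*(c) For balanced states, $\rho=\rho_{sc}+O(N^{-c})$ uniformly.*

*In addition, let $\mathcal G_R=\{E:|E|\le R^{1/2},\ \rho(E)\ge1/R\}$. For balanced states and for Néel states with defects,*

$$\mathbb E_\omega\int_{\mathbb R\setminus\mathcal G_R}\rho\prec R^{-1/2}+N^{-c}.\tag{2}$$

Part (a) needs no average over energy or time. By Eq. (2) it describes all but a vanishing fraction of the levels.

### B. Gap ratios

**Corollary 1.** *For balanced states and Néel states with defects, the spectrum-averaged distribution of the EH gap ratio of each fixed order converges to that of the sine process. In particular, $\langle r\rangle$ tends to its GUE value $\approx0.60$ [12].*

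*Proof.* Choose $R=N^{o(1)}$ so that the left side of Eq. (2) tends to zero. Uniformly for $E\in\mathcal G_R$, the correlation functions of the points $n\rho(E)(x_a-E)$ converge to those of the sine process. These functions determine that process, so the points converge in law.

Sum a bounded continuous function of the gap ratio over a smooth unfolded window, and integrate over $E$ with weight $\rho$. Since $\rho$ varies slowly, this counts the levels with asymptotically equal weights. Taking the function to be constant shows that only $o(n)$ levels are missed. By Eq. (1), the $e_a$ and the $x_a$ have asymptotically equal gap ratios. ∎

### C. Spectral form factor and its spectrum-resolved version

Define

$$\tau_H=\frac{n}{2\sigma\sqrt\mu}=\frac{\sqrt{NN_A}}{2\sigma}.$$

**Corollary 2.** *For the same states, and every $\chi\in C_c^\infty(0,\infty)$,*

$$\frac1n\int\chi(s)\,g(s\tau_H)\,ds=\mathbb E_\omega\int\chi(s)\int\min\{s/\pi,\rho(E)\}\,dE\,ds+o(1).\tag{3}$$

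*For balanced states, both $g(s\tau_H)/n$ and $g_c(s\tau_H)/n$ converge in this sense to*

$$\mathcal K(s)=\begin{cases}\dfrac2\pi\Big(s\sqrt{1-s^2}+\arcsin s\Big),&s\le1,\\[1mm] 1,&s\ge1.\end{cases}$$

*If only the levels with $x_a$ in a fixed interval $J\subset[-2,2]$ are kept, the limit is $\int_J\min\{s/\pi,\rho_{sc}\}\,dE$.*

*Proof.* With $\hat\chi(y)=\int\chi(s)e^{-isy}ds$, the left side of Eq. (3) is, up to $o(1)$,

$$\int\chi+\frac1n\,\mathbb E\sum_{a\ne b}\hat\chi\big(\tau_H(e_a-e_b)\big).$$

Insert $1=n\int h(n(x_a-E))\,dE$ for a smooth bump $h$, and let $R$ be a small power of $N$. By (a) with $k=1$ and Eq. (2), energies outside $\mathcal G_R$ carry a fraction $O_\prec(R^{-1/2})$ of the levels.

We have $\tau_H|e_a-e_b|\ge2n|x_a-x_b|$, and $\hat\chi$ decays rapidly. By (b), we may therefore discard those energies, as well as pairs further apart than $R/2n$. Equation (1) and part (a) with $k=2$ then give

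$$\int dE\int\hat\chi(2y)\,[\rho^2-S_\rho(y)^2]\,dy=-\int dE\int\chi(s)\,(\rho-s/\pi)_+\,ds .$$

This proves Eq. (3), and integrating the semicircle gives $\mathcal K$.

The disconnected part is the same double sum for two independent samples. Expanding the test function in products and using $k=1$ leaves only the $\rho^2$ term, which vanishes because $\chi(0)=0$. Restriction to $J$ only restricts the $E$ integral. ∎

Thus the ramp starts at $o(\tau_H)$ and has length $L_R=\tau_H$. In a window $J$ it is exactly linear for $s\le\pi\min_J\rho_{sc}$, and its length is

$$L_R(J)=\tau_H\max_{E\in J}\sqrt{1-E^2/4}.$$

This is largest at the center of the spectrum, in line with the trend reported in Ref. [3].

### D. Entanglement entropy and the length of the ramp

**Corollary 3.** *For balanced states, the mean von Neumann entropy $S_1$ satisfies $N_A\ln2-S_1=2\sigma^2\mu N_A\,[1+o(1)]$. Hence*

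$$L_R=\frac{N_A^{3/2}}{\sqrt{2(N_A\ln2-S_1)}}\,[1+o(1)],$$

*a relation in which $\lambda$, $N$ and the distribution of the occupations do not appear.*

*Proof.* Equation (6) below gives $\|\phi_j\|^2\prec\mu$, so $\|\sum_ja_j^2\|\prec1$. The matrix Hoeffding inequality [13] gives $\|M\|\prec1$. Parts (a) and (c) then give $\mathbb E\langle M^2\rangle\to1$. Finally, an eigenvalue $\frac12+y$ of $C_A$ contributes $\ln2-2y^2+O(y^4)$ to the entropy. ∎

### E. Dephasing and eigenvectors of the chain

**Lemma 1.** *Outside the countable sets described in Section II C, $\sum_\alpha k_\alpha\varepsilon_\alpha\neq0$ for every nonzero integer vector $k$ with $\sum_\alpha k_\alpha=0$.*

A common phase cancels in $C_A$, so Weyl's equidistribution theorem then identifies the late-time ensemble.

*Proof.* The product of these sums over all permutations of $k$ is a polynomial in $\lambda,\cos\theta,\sin\theta$. It suffices to show that it is not identically zero. Put $V_j=2\cos(2\pi bj+\theta)$. For generic $\theta$ and large $\lambda$, the levels can be labeled by sites, and

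$$\sum_jk_j\varepsilon_j=\lambda\sum_jk_jV_j+\frac1\lambda\sum_{j\bmod N}\frac{k_j-k_{j+1}}{V_j-V_{j+1}}+O(\lambda^{-2}).$$

For $j<N$, the denominators vanish at the distinct points $\theta=-\pi b(2j+1)$ mod $\pi$. The seam term shares its pole only with $j=N/2$.

Suppose the second sum vanishes identically. Then $k$ can jump only at $j=N/2$ and at the seam. The remaining residue is proportional to this jump times $1/\sin\pi b+1/\sin\pi b(N-1)\ne0$. So $k$ is constant, hence zero. ∎

Call $\alpha$ *regular* if $\operatorname{dist}(\varepsilon_\alpha,\Sigma)\le N^{-10}$.

**Lemma 2.**

*(i) There are $O(\ln N)$ irregular indices, and $\|p_\alpha\|^2\prec\mu$ for all $\alpha$.*

*(ii) For regular $\alpha,\beta$, we have $\psi_\alpha(j)^2\prec1/N$ and $\sum_j\psi_\alpha(j)^2\psi_\beta(j)^2\ge N^{-1-o(1)}$.*

*(iii) We have $\sum_\alpha\big|\|p_\alpha\|^2-\mu\big|\prec1$ and $\sum_\alpha\big|\sum_j(-1)^j\psi_\alpha(j)^2\big|^2\prec1$.*

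*Proof.* We use four known facts about the transfer-matrix cocycle $T(\theta)$ for $0<\lambda<1$ and Diophantine $b$.

1. At each energy of $\Sigma$, it can be analytically conjugated arbitrarily close to a fixed constant matrix, in a fixed complex strip [14].
2. Suppose a cocycle is within $\epsilon\le c(r-r')^C$ of a bounded constant in a strip of width $r$. Then it can be conjugated to within $\epsilon^2$ of a constant in the strip of width $r'$. With $L=|\ln\epsilon|/(r-r')$, the conjugacy is $4\pi$-periodic and has norm at most $CL^C$ on the real axis and $e^{CL}$ in the strip. The constants stay bounded under iteration [15, Theorem 3.1].
3. The gap of $\Sigma$ with label $m$ has length at most $Ce^{-c|m|}$ [16, Theorem 1.1].
4. The cocycle is not uniformly hyperbolic at energies in $\Sigma$ [17].

By compactness, fact 1 lets us start the iteration of fact 2 at all energies in a fixed neighborhood of $\Sigma$. Take $O(\ln\ln N)$ steps, with $r-r'\asymp2^{-i}$ at step $i$. This gives

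$$B(\theta+2\pi b)^{-1}T(\theta)B(\theta)=A_*+O(N^{-100}),\qquad \|B^{\pm1}\|\prec1,\quad\|A_*\|\le C.$$

In a fixed strip $\|B\|\le e^{C\ln^2N}$. So $B$ is a trigonometric polynomial in $\theta/2$ of degree $O(\ln^2N)$, up to $O(N^{-100})$.

Write $\operatorname{tr}A_*=2\cos k$ and $\gamma=|\operatorname{Im}k|$. For an eigenvector $\psi$, put $\Psi(j)=(\psi(j+1),\psi(j))$ and let $X(j)$ be this vector in the conjugated frame. Since $\|A_*^i\|\le C(1+|i|)e^{\gamma|i|}$, we have

$$X(j+i)=A_*^iX(j)+O(N^{-20})\quad\text{whenever }e^{\gamma|i|}\prec N,\tag{4}$$

provided the seam is not crossed.

*(i)* The ring, together with the rest of the line, is a rank-four perturbation of the infinite chain. Each gap of $\Sigma$ therefore contains at most four $\varepsilon_\alpha$, and fact 3 gives the count.

Let $j\in A$. At a fixed distance from $\Sigma$, the Combes-Thomas bound makes $\psi(j)$ exponentially small. Otherwise Eq. (4) gives

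$$X(j+i)+X(j-i)=\operatorname{tr}(A_*^i)X(j)+O(N^{-20}).$$

If $\gamma\ge4\ln N/(\delta N)$, take $i=\lceil\ln N/\gamma\rceil$ to get $|X(j)|\prec1/N$. If not, the identity holds for all $i\le\delta N/4$. A fixed fraction of these have $|\operatorname{tr}A_*^i|\ge1$, because $\operatorname{tr}A_*^{2i}=(\operatorname{tr}A_*^i)^2-2$. Summing squares gives $|X(j)|^2\prec1/N$.

*(ii)* For regular $\alpha$ we have $\gamma\le1/N$. Otherwise $A_*$ would be diagonalizable with condition number $O(N)$, and would remain uniformly hyperbolic under perturbations of size $N^{-9}$. This would contradict fact 4 at the nearest energy of $\Sigma$. Thus Eq. (4) holds along the whole chain.

Fix a small $k_0$. If $\operatorname{dist}(k,\pi\mathbb Z)\ge k_0$, all powers of $A_*$ are bounded. Otherwise each component of $A_*^jX(1)$ is, up to a factor $(-1)^j$, a sampled solution of $x''=-k'^2x$. Here $k'$ is either real and at most $k_0$, or imaginary and at most $1/N$ in modulus. Such a function exceeds a fixed multiple of its maximum on nine tenths of the sites.

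In both cases, normalization gives $|\Psi|\prec N^{-1/2}$ everywhere, and $|\Psi|\ge N^{-1/2-o(1)}$ on nine tenths of the sites.

So $\Psi_\alpha$ and $\Psi_\beta$ both obey the lower bound on a fixed fraction of all blocks of eight consecutive sites. Call an amplitude small if it is below a sufficiently small constant times that bound. In such a block, neither eigenvector is small at two adjacent sites.

If at every site one of them were small, they would have to alternate. Then $\psi_\alpha$ would be small at $i,i+2,i+4,i+6$, and the eigenvalue equation would force $V_{i+1},V_{i+3},V_{i+5}$ to be nearly equal. This is impossible for a cosine sampled at spacing $4\pi b$. Each such block therefore contributes at least $N^{-2-o(1)}$ to the overlap.

*(iii)* Only regular indices matter. If $k$ is within $1/N$ of $\pi\mathbb Z$, replace it by that multiple of $\pi$. Up to $O(N^{-10})$,

$$\psi(j)=\sum_{|m|\le C\ln^2N}\ \sum_\pm c_{m,\pm}(j)\,e^{i(\pi mb\pm k)j}.\tag{5}$$

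The amplitudes have size and total variation $O_\prec(N^{-1/2})$. They are constant unless $k$ was replaced.

Let $d_\alpha$ be the distance from $2k$ to $\{\pi mb+\pi m':|m|\le2C\ln^2N,\ m'\in\mathbb Z\}$. Suppose $d_\alpha>2/N$. Then $\psi^2$ is a constant plus $O_\prec(1)$ waves, whose frequencies are at least $N^{-o(1)}d_\alpha$ from $\pi\mathbb Z$. Summing geometric series bounds both $\|p_\alpha\|^2-\mu$ and $\sum_j(-1)^j\psi^2$ by $O_\prec(1/(Nd_\alpha))$.

Summation by parts in Eq. (5) shows that half the Fourier weight of $\psi$ lies within $N^{-1+o(1)}$ of the frequencies $\pi mb\pm k$. For $d_\alpha\le d$, this weight lies in a set of $O_\prec(1+Nd)$ lattice momenta that does not depend on $\alpha$. By orthonormality there are only $O_\prec(1+Nd)$ such $\alpha$. A dyadic sum over $d$ proves (iii). ∎

### F. Fourth moments of the evolved modes

Let $K=N^{o(1)}$ exceed $\ln^2N$ and the factors in Lemma 2, and put $\Lambda=K^2$. For $u\in\mathbb C^A$ define

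$$w_j(u)=\sqrt N\,u^\dagger\phi_j,\qquad h_j(u)=\min\{|w_j(u)|^2,\Lambda^2\}.$$

A prime on $\phi_j$, $a_j$ or $w_j$ means that only regular indices are kept and that fresh phases are used. We write $\mathbb E'$ for the average over those phases.

**Lemma 3.** *W.h.p. over $\omega$, simultaneously for all unit vectors $u,v$,*

$$\sum_j\big(|w_j(u)|^2-h_j(u)\big)\prec n,\tag{6}$$

$$\frac1N\sum_j\Big(h_j(u)h_j(v)-\mathbb E'|w_j'(u)|^2|w_j'(v)|^2\Big)\prec\mu^{1/4}.\tag{7}$$

The proof uses a decomposition by coordinate size due to Bourgain and to Haviv and Regev [18].

*Proof.* An overline denotes the average over sites, and $\|w\|_N^2=\overline{|w|^2}$. Put

$$w[d]=\sqrt N\sum_{\alpha\ \rm regular}\omega_\alpha d_\alpha\psi_\alpha,\qquad \hat u_\alpha=u^\dagger p_\alpha .$$

By Lemma 2(i), $\|w(u)-w[\hat u]\|_N\prec\sqrt\mu$, so we may work with $w[\hat u]$. We allow $\|u\|\le2$.

For $\|d\|_2\le C$, each $w_j[d]$ is sub-Gaussian with variance $O(K)$. If $F$ is 1-Lipschitz for $\|\cdot\|_N$, then $F(w[d])$ is $\|d\|_\infty$-Lipschitz in the phases. It is therefore sub-Gaussian on that scale [19].

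Let $0<\gamma\le1$, and let $2^{-k}$ run from about $4\sqrt{K\mu}$ down to $1/N$. By the dual Sudakov inequality [19], the set of vectors $\hat u$ has a net $\mathcal N_k$ of sup-norm radius $\gamma2^{-k}$ with

$$\ln|\mathcal N_k|\le CK^2\mu\,4^k/\gamma^2 .$$

Let $\hat u^{(k)}$ be the nearest net point. A union bound gives the following rule. For $d$ determined by the net points up to level $k$, with $\|d\|_\infty\le C2^{-k}$, all deviations of $F(w[d])$ from its mean are simultaneously $O_\prec(\sqrt\mu/\gamma)$. The rule also holds conditionally on the phases outside the support of $d$.

*Tails.* Take $\gamma=1$ and write $\hat u$ as the telescoping sum of its net points. Apply the rule to each of the $O(\ln N)$ terms, with $F$ the distance to a cube of radius $c\Lambda/\ln N$. The mean of $F$ is negligible. Hence $w(u)$ is within $O_\prec(\sqrt\mu)$ of the cube $\{|w_j|\le\Lambda/4\}$. Since $(|w|^2-\Lambda^2)_+\le4(|w|-\Lambda/4)_+^2$, this proves Eq. (6).

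*Fourth moments.* Take $\gamma=\mu^{1/4}$. Let $I_k$ consist of the indices not in any earlier $I_i$ for which $|\hat u^{(k)}_\alpha|\ge2^{-k}$, and put $d^k=\hat u^{(k)}1_{I_k}$. These pieces have disjoint supports. They satisfy $\|d^k\|_\infty\le4\cdot2^{-k}$, and they approximate each retained coordinate to relative error $2\gamma$. Thus

$$\Big\|\hat u-\sum_kd^k\Big\|_2\le C\gamma .$$

Let $U_k=\sum_{i\le k}w[d^i]$ and $\tilde U_k=\min\{|U_k|,\Lambda\}$. As in the tail bound, $|U_k|\le\Lambda/2$ outside a fraction $O_\prec(\mu/\gamma^2)$ of the sites. Define

$$q_k(j)=\mathbb E|w_j[d^k]|^2=\sum_\beta|d^k_\beta|^2N\psi_\beta(j)^2 .$$

Apply the rule to the phases in $I_k$. At sites with $|U_{k-1}|\le\Lambda/2$, truncation has a negligible effect on the conditional means. Up to errors $O_\prec(\mu^{1/4})$, and for every regular $\beta$,

$$\overline{N\psi_\beta^2\,\tilde U_k^2}=\overline{N\psi_\beta^2\,(\tilde U_{k-1}^2+q_k)},\qquad \overline{\tilde U_k^4}=\overline{\tilde U_{k-1}^4+4q_k\tilde U_{k-1}^2+\mathbb E|w[d^k]|^4}.$$

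The untruncated expectations obey the same recursions exactly. Sum the first recursion over levels and then over $\beta$ with weights $|d^k_\beta|^2$. This replaces the middle term of the second recursion by its expectation. Summing the second recursion and restoring $\hat u$ gives

$$\overline{\min\{|w(u)|,\Lambda\}^4}=\overline{\mathbb E'|w'(u)|^4}+O_\prec(\mu^{1/4}).$$

Finally use the identity

$$4|w|^2|z|^2=\tfrac14\sum_{\zeta^4=1}|w+\zeta z|^4-|w|^4-|z|^4$$

at the sites where $|w_j(u)|,|w_j(v)|\le\Lambda/2$. The other sites form a fraction $O_\prec(\mu)$. This gives Eq. (7). ∎

From now on $\omega$ is fixed so that Eqs. (6) and (7) hold.

### G. Replacing the occupations by Gaussian noise

Let $W_*$ be the centered Gaussian Hermitian matrix defined by

$$\mathbb E(\operatorname{Tr}XW_*)^2=\sum_j\mathbb E'(\operatorname{Tr}Xa_j')^2\qquad(X=X^\dagger).$$

The functions $\omega_\alpha\bar\omega_\beta$ with $\alpha\ne\beta$ are orthonormal. With $X_{\alpha\beta}=p_\alpha^TXp_\beta$, the right side is therefore at least

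$$\mu^{-1}\sum_{\alpha\ne\beta\ \rm regular}|X_{\alpha\beta}|^2\sum_j\psi_\alpha(j)^2\psi_\beta(j)^2 .$$

By Lemma 2(i), the omitted diagonal and irregular entries carry only a fraction $O_\prec(\mu)$ of $\operatorname{Tr}X^2$. Lemma 2(ii) then bounds the variance below by $c_*\operatorname{Tr}X^2/n$, where $c_*=N^{-o(1)}\le1$. It also gives $\mathbb E'|w'_j(u)|^4\prec1$. Hence, for unit vectors $u,v$,

$$W_*\overset{\rm law}{=}W'+\sqrt{c_*}\,W,\qquad \mathbb E|u^\dagger W_*v|^2\prec1/n.\tag{8}$$

Here $W$ is GUE with $\mathbb E|W_{ab}|^2=1/n$, and $W'$ is an independent Gaussian matrix.

For Hermitian $Y$, and $\eta\ge1/n$, define

$$m_Y(z)=\langle(Y-z)^{-1}\rangle,\qquad Z_\eta=\langle|Y-E-i\eta|^{-1}\rangle,\qquad X_f=\eta^{-1}\big\langle f\big((Y-E)/\eta\big)\big\rangle .$$

We require $|f^{(i)}(y)|\le C(1+|y|)^{-1-i}$ for $i\le3$. Both $Z_\eta$ and $\operatorname{Im}m_Y(E+i\eta)$ have the form $X_f$.

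Let $F=\varphi(X_{f_1},\dots,X_{f_l})$. Let $L(Y)$ bound the derivatives of $\varphi$ of orders one to three, within distance $C/(n\eta)$ of its argument. For a deterministic Hermitian $B$, put

$$Y(B,q)=B+\sum_j\chi_j\xi_ja_j,\qquad Y_s=Y(B,q-s)+\sqrt s\,W_*\quad(0\le s\le q\le1),$$

where the $\chi_j$ in $Y(B,q)$ are independent Bernoulli variables of mean $q$.

**Lemma 4.** *Uniformly in $B$ and $E$,*

$$\frac{d}{ds}\mathbb EF(Y_s)\prec\frac{\mu^{1/4}}{\eta}\,\mathbb E\big[L(Y_s)\,(1+Z_\eta(Y_s))^3\big].$$

*Proof.* Let $Y$ have eigenpairs $(x_b,u_b)$. Put $y_b=(x_b-E)/\eta$ and $g_b=|x_b-E-i\eta|^{-1}$. For a rank-one matrix $a\ge0$, put $a_{bb}=u_b^\dagger au_b$ and $\Gamma=\sum_bg_ba_{bb}$. The derivatives in direction $a$ are

$$\partial_a^rX_f=\frac{(r-1)!}{n\eta^{r+1}}\sum_{b_1,\dots,b_r}f'[y_{b_1},\dots,y_{b_r}]\prod_ia_{b_ib_i}.$$

For $r\le3$, the divided difference is at most $C\prod_i(1+|y_{b_i}|)^{-1}$. For nearby points this follows from the mean value theorem. Otherwise, use the recursion that divides by the largest separation. Consequently

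$$\partial_a^2F=\sum_{b,b'}\kappa_{bb'}a_{bb}a_{b'b'},\qquad|\kappa_{bb'}|\le\frac{CL}{n\eta}g_bg_{b'},\qquad|\partial_a^3F|\le\frac{CL}{n\eta}\Gamma^3 .$$

The same estimate gives $|\partial_a\Gamma|\le C\Gamma^2$. So if $\Gamma\le c$, it changes by at most a factor of two under bounded multiples of $a$. Whatever the size of $\Gamma$, interlacing shows that a rank-one perturbation changes $F$ by at most $CL/(n\eta)$.

Let $Y^{(j)}$ be $Y_s$ without its $j$th term, and put $D_j=\mathbb E_{\xi}F(Y^{(j)}+\xi a_j)-F(Y^{(j)})$, where $\xi$ is a copy of $\xi_j$. Then

$$\frac d{ds}\mathbb EF=\mathbb E\sum_j\Big(\tfrac12\mathbb E'\partial_{a_j'}^2F(Y_s)-D_j\Big).\tag{9}$$

For $a=a_j$ we have $a_{bb}=\sqrt\mu\,|w_j(u_b)|^2/n$. Split $\Gamma=\Gamma_j^{\rm tr}+\Gamma_j^{\rm rem}$, where the first part uses $h_j$ in place of $|w_j|^2$. By Eq. (6),

$$\Gamma_j^{\rm tr}\prec\sqrt\mu\,Z_\eta,\qquad \sum_j\Gamma_j^{\rm rem}\prec\sqrt\mu\,nZ_\eta .$$

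We claim that

$$\Big|D_j-\frac{\mu}{2n^2}\sum_{b,b'}\kappa_{bb'}h_j(u_b)h_j(u_{b'})\Big|\le\frac{CL}{n\eta}\big[(\Gamma_j^{\rm tr})^3+\Gamma_j^{\rm rem}\big].$$

For $\Gamma\le c$ this is Taylor's formula, since $\xi$ is bounded, centered and of unit variance. For $\Gamma>c$, the left side is at most $CL[1+(\Gamma^{\rm tr}_j)^2]/(n\eta)$. One of the two parts of $\Gamma$ then exceeds $c/2$, and the claim follows.

These errors sum to $O_\prec(\sqrt\mu\,L(1+Z_\eta)^3/\eta)$. By Eq. (7), the main terms cancel the Gaussian term in Eq. (9) up to $O_\prec(\mu^{1/4}LZ_\eta^2/\eta)$. ∎

### H. Matrices with a GUE component

This subsection is a quantitative form of the known analysis of the deformed GUE [20–22]. We include it because our initial data have no a priori local regularity. Here $t$ denotes a variance rather than time.

Let $B$ have empirical spectral measure $\nu$, and put $\Phi(\zeta)=\zeta-tm_B(\zeta)$. Biane [23] showed that

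$$\Omega=\Big\{\operatorname{Im}\zeta>0:\ t\int|x-\zeta|^{-2}d\nu(x)<1\Big\}$$

is the region above the graph of a continuous function $v(u)\ge0$. He also showed that $\Phi$ maps $\Omega$ conformally onto the upper half-plane, and extends to a homeomorphism of the closures. Put $m_t=m_B\circ\Phi^{-1}$ and $\rho_t=\operatorname{Im}m_t(E)/\pi$.

**Lemma 5.** *Fix $\kappa>0$. Let $Y=B+\sqrt t\,W$, with $t\le1$ and $Z_t(B)\le K=N^{o(1)}$, $K\ge1$. Then $\rho_t\le CK$, and the following hold.*

*(i) If $tN^{-\kappa}\le\eta\le t$ and $n\eta\ge N^{4\kappa}$, then*

$$\operatorname{Im}m_Y(E+i\eta)=\pi\rho_t+O_\prec\big((\eta/t)^{1/3}+N^{-\kappa}\big).$$

*(ii) If $\rho_t\ge1/(2R)$, $(KR)^C\le nt$ and $nt\ge N^\kappa$, then the points $n(x_a-E)$ are determinantal with a kernel equal to $S_{\rho_t}(y-y')+O((KR)^C/\sqrt{nt})$ on $[-R,R]^2$.*

*Proof. Deterministic bounds.* Suppose that

$$t\int|x-\zeta|^{-2}d\nu\le2,\qquad|\zeta-E|\le r:=2t(1+|m_B(\zeta)|).\tag{10}$$

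The interval $|x-E|\le2r$ has mass at most $3Kr$. By Cauchy-Schwarz it contributes at most $\sqrt{6Kr/t}$ to $|m_B(\zeta)|$, and its complement contributes at most $3K$. Hence $|m_B(\zeta)|\le CK$. In particular, $|m_t(z)|\le CK$ for $|z-E|\le2t$.

For such $z$, and $\zeta=\Phi^{-1}(z)$,

$$\operatorname{Re}\Phi'(\zeta)=\Big(1-t\int\frac{d\nu}{|x-\zeta|^2}\Big)+2t(\operatorname{Im}\zeta)^2\int\frac{d\nu}{|x-\zeta|^4}\ge c\Big(\frac{\operatorname{Im}m_t(z)}{K}\Big)^2.\tag{11}$$

Indeed, suppose the first bracket is below $1/2$. Points with $|x-E|\le CKt$ then contribute at least $1/(4t)$ to $\int|x-\zeta|^{-2}d\nu$, and $\operatorname{Im}\zeta\ge t\operatorname{Im}m_t$. Since $tm_t'=1/\Phi'-1$, it follows that $(\operatorname{Im}m_t)^3$ has Lipschitz constant $CK^2/t$ in this region.

*(i)* Put $z=E+i\eta$, $G=(Y-z)^{-1}$, $\bar m=\mathbb Em_Y(z)$ and $\zeta=z+t\bar m$. Gaussian integration by parts gives

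$$\bar m-m_B(\zeta)=t\,\mathbb E\big[(m_Y-\bar m)\langle(B-\zeta)^{-1}G\rangle\big].$$

The Poincaré inequality gives $\operatorname{Var}m_Y\le t\operatorname{Im}\bar m/(n^2\eta^3)$. By Cauchy-Schwarz,

$$|\bar m-m_B(\zeta)|\le\frac{t}{n\eta^2}\sqrt{\operatorname{Im}\bar m\,\operatorname{Im}m_B(\zeta)},\qquad\frac t{n\eta^2}\le N^{-3\kappa}.$$

Thus Eq. (10) holds, and $\Phi(\zeta)=z+O(K\eta N^{-2\kappa})$ lies in the upper half-plane. So $\zeta\in\Omega$ and $m_B(\zeta)=m_t(\Phi(\zeta))$. The Lipschitz bound proves (i) for $\bar m$.

As a function of the standard Gaussian entries, $\sqrt{\operatorname{Im}m_Y}$ has squared Lipschitz constant at most $t/(n^2\eta^3)\le N^{-7\kappa}$. Gaussian concentration completes (i).

*(ii)* Let $f(z)=(z-E)^2/2t+\int\ln(z-x)\,d\nu(x)$, so that $f'=(\Phi-E)/t$. Write $\zeta=\Phi^{-1}(E)=u+iv$, where $v=\pi t\rho_t$.

The Brézin-Hikami-Johansson formula [20,21] expresses the kernel as a double integral over a vertical line and a contour enclosing the spectrum of $B$. Choose the line $\operatorname{Re}w=u$, and the contour $\mathcal C$ formed by the loops $u'\pm iv(u')$. After a diagonal conjugation, the rescaled kernel is

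$$S_{\rho_t}(y-y')+\frac1{(2\pi i)^2t}\int dw\oint_{\mathcal C}dz\,\frac{e^{n[f(w)-f(z)]+[y(z-u)-y'(w-u)]/t}}{w-z}.\tag{12}$$

The first term is the residue from the segment between $\bar\zeta$ and $\zeta$.

On $\mathcal C$ we have $|\Phi'|\le2$ and $d\Phi/du'=|\Phi'|^2/\operatorname{Re}\Phi'$. By Eq. (11) and the Lipschitz bound, there are $p\ge(2KR)^{-C}$ and $r\ge t(2KR)^{-C}$ such that $\operatorname{Re}\Phi'\ge p$ on the arc $d:=|u'-u|\le r$. On this arc, $d\Phi/du'\ge p$ and $|dz|\le C\,du'/p$.

Along $\mathcal C$, the derivative of $\operatorname{Re}f$ with respect to $u'$ is the increasing function $(\Phi-E)/t$. Hence

$$\operatorname{Re}[f(z)-f(\zeta)]\ge\frac p{2t}\min\{d^2,rd\}.$$

On the vertical line,

$$\partial_h\operatorname{Re}f(u+ih)=-\frac ht\Big[1-t\int\frac{d\nu}{(x-u)^2+h^2}\Big].$$

The bracket vanishes at $h=v$. It is at least $\frac p2(1-v^2/h^2)$ for $h>v$, and at most $-\frac p2(1-h^2/v^2)$ for $0<h<v$. Integration gives

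$$\operatorname{Re}[f(u+ih)-f(\zeta)]\le-\frac p{8t}(|h|-v)^2 .$$

Put $\ell=\sqrt{t/(np)}$. The $w$ integral in Eq. (12) is then at most $C[1+\ln_+(\ell/d)]$ times the remaining factor in $z$. Since $R\ell\le t$, the arc $d\le r$ contributes $O(\ell/(tp))=O(p^{-3/2}/\sqrt{nt})$.

The rest is exponentially small in $nt(KR)^{-C}$, times the length of $\mathcal C$. That length is $O(n\sqrt t)$, because $\mathcal C$ stays within $\sqrt t$ of the spectrum of $B$ and meets each horizontal line at most $2n$ times. Enlarging $C$ so that $(KR)^{C}\le\sqrt{nt}$ in the nontrivial range makes this term negligible. ∎

### I. Proof of the theorem

Fix $0<\kappa\le\delta/200$, so that $\mu^{1/4}\le N^{-50\kappa}$. Put $\eta_0=N^{4\kappa}/n$, and let $\eta_1\in(N^{-2\kappa}/2,N^{-2\kappa}]$ be a power of two times $\eta_0$. Define

$$\Delta_\eta=\operatorname{Im}m_Y(E+i\eta)-\operatorname{Im}m_Y(E+2i\eta).$$

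**Step 1: density bounds on all scales.** We claim that for $Y=Y(B,q)$, uniformly in $B$, $E$ and $q\ge1/2$,

$$Z_\eta\prec1\quad(\eta\ge\eta_0),\qquad\Delta_\eta\prec N^{-\kappa/3}\quad(\eta_0\le\eta\le\eta_1).\tag{13}$$

For $\eta\ge c_*/\ln N$, the bound on $Z_\eta$ is trivial. For smaller $\eta$, put $t=\min\{\eta N^\kappa,c_*/\ln N\}$ and $s=t/c_*$. Assume inductively that $Z_t\prec1$, for all $B$ and for dilutions down to $q-s$. There are only $O(1/\kappa)$ steps, and each lowers $q$ by at most $1/\ln N$.

Absorbing the Gaussian part into $B$ gives $Z_t(Y_{s'})\prec1$ for all $s'\le s$. Hence $Z_\eta(Y_{s'})\prec N^\kappa$.

By Eq. (8), $Y_s=\tilde B+\sqrt t\,W$, where the induction hypothesis also gives $Z_t(\tilde B)\prec1$. Moreover,

$$Z_\eta\le CZ_t+C\sum_{\eta\le2^i\eta\le t}\operatorname{Im}m_Y(E+i2^i\eta).$$

Lemma 5(i) therefore proves Eq. (13) for $Y_s$.

To return to $Y_0$, take $F=(1+Z_\eta^2+N^{2\kappa/3}\Delta_\eta^2)^l$, omitting $\Delta_\eta$ if $\eta>\eta_1$. Then $L\le C_lN^\kappa F$. Lemma 4 gives

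$$s\,\Big|\frac{d}{ds'}\mathbb EF\Big|\le N^{-40\kappa}\,\mathbb EF .$$

Here exceptional events are negligible, since $1\le F\le N^{C_l}$. By Gronwall's inequality, $\mathbb EF(Y_0)\prec1$ for every $l$, which completes the induction.

Since $Z_{1/n}\le N^{4\kappa}Z_{\eta_0}$ and $\kappa$ is arbitrary, $Z_{1/n}\prec1$. This proves the counting bound in (b). Now fix $\kappa=\delta/200$.

**Step 2: the density.** Define

$$\rho(E)=\pi^{-1}\,\mathbb E\operatorname{Im}m_{M_0+W_*}(E+i\eta_1).$$

This is a Poisson integral, so $|\rho'|\le\rho/\eta_1\le n^{1/2}\rho$.

Take $B=M_0$ and $q=1$, so that $Y_0=M$ and $Y_1=M_0+W_*$. Let $F=(\operatorname{Im}m_Y(E+i\eta_1)-\pi\rho(E))^2$. The Poincaré inequality and Eq. (8) give $\mathbb EF(Y_1)\prec1/(n\eta_1^4)$. Lemma 4 then gives

$$\mathbb EF(Y_s)\prec\frac1{n\eta_1^4}+\frac{\mu^{1/4}}{\eta_1^5}\le N^{-39\kappa}\qquad(0\le s\le1).\tag{14}$$

Together with Eq. (13), this gives $\rho\prec1$ and completes (b).

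**Step 3: sine statistics.** By (b), we may assume that $R$ is at most a small power of $N$; otherwise (a) follows by enlarging $C_k$.

Take $t=N^{5\kappa}/n$ and $s=t/c_*$, and write $Y_s=\tilde B+\sqrt t\,W$. Use Lemma 5(i) at $\eta_0$, sum Eq. (13) dyadically up to $\eta_1$, and apply Eq. (14). This gives

$$|\rho_t-\rho(E)|\le N^{-\kappa/4}$$

with probability at least $1-N^{-\kappa}$ over $\tilde B$. On this event Lemma 5(ii) applies. On its complement, $Z_{1/n}\prec1$ bounds the number of levels. Thus (a) holds for $Y_s$.

Expand $O$ in a Fourier series on $[-2R,2R]^k$, multiplied by a smooth product cutoff. For each product term, the sum over distinct indices is a polynomial in statistics $X_f$ with $\eta=1/n$. For $C_k$ large enough, the resulting bounds $L$ sum to $O_\prec(R^{C_k})$.

By Lemma 4, passing from $Y_s$ to $M$ costs $O_\prec(R^{C_k}sn\mu^{1/4})=O_\prec(R^{C_k}N^{-45\kappa})$. This proves (a).

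**Step 4: the semicircle.** Let $\mathcal S[X]=\mathbb EW_*XW_*=\sum_j\mathbb E'\operatorname{Tr}(a_j'X)\,a_j'$, and put $Q_j=\mathbb E'\phi_j'\phi_j'^\dagger$. Lemma 2 gives

$$\|Q_j\|\prec\frac1N,\qquad\sum_jQ_j=I+O_\prec(\mu),\qquad\operatorname{Tr}Q_j=\mu\Big(1-\sum_{\alpha\ \rm irregular}\psi_\alpha(j)^2\Big)+O_\prec(1/N).$$

Averaging over the phases,

$$\mathcal S[I]=\mu^{-1}\sum_j\big[(\operatorname{Tr}Q_j)Q_j+O_\prec(N^{-2})\big]=I+O_\prec(\mu+1/n).$$

For balanced states $M_0=0$. Put $G=(W_*-z)^{-1}$ and $\bar G=\mathbb EG$, with $\eta=\operatorname{Im}z\in[\eta_1,10]$. Integration by parts gives

$$I+z\bar G+\mathcal S[\bar G]\bar G=-\mathbb E\,\mathcal S[G-\bar G]\,G .$$

By Eq. (8), $\operatorname{Var}\operatorname{Tr}(a_j'G)\prec(\operatorname{Tr}a_j')^2/(n\eta^4)$, and $\operatorname{Tr}a_j'\prec\sqrt\mu$. Cauchy-Schwarz in $j$, with $\sum_ja_j'\le\mu^{-1/2}I$, bounds the norm of the right side by $O_\prec(\eta^{-3}n^{-1/2})$.

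Let $m$ be the semicircle transform, so that $1+zm+m^2=0$ and $|m|^2\le1/(1+\eta)$. The difference $D=\bar G-mI$ satisfies

$$D=m\,\mathcal S[D]\,\bar G+O_\prec\big(\eta^{-3}(\mu+n^{-1/2})\big).$$

Since $\mathcal S$ preserves positivity, its norm is $\|\mathcal S[I]\|$. Therefore

$$c\eta\|D\|\le2\|D\|^2+O_\prec\big(\eta^{-3}(\mu+n^{-1/2})\big).$$

At $\eta=10$ we have $\|D\|\le1/5$ and $|m|\le1/10$, so the equation for $D$ is contractive there. Continuity in $\eta$ gives $\|D\|\prec\eta_1^{-4}(\mu+n^{-1/2})$ at $\eta_1$. As $\operatorname{Im}m(E+i\eta_1)=\pi\rho_{sc}(E)+O(\sqrt{\eta_1})$, this proves (c).

**Step 5: most levels lie in $\mathcal G_R$.** The set $\{|E|\le R^{1/2},\ \rho<1/R\}$ has $\rho$-mass at most $2R^{-1/2}$. By Chebyshev's inequality and $\mathbb E\langle W_*^2\rangle\prec1$, it remains to show that $\mathbb E_\omega\langle M_0^2\rangle\prec1$.

This is trivial for balanced states. For Néel states, put $s_{\alpha\beta}=\sum_j(-1)^j\psi_\alpha(j)\psi_\beta(j)$, so that $\sum_{\alpha,\beta}s_{\alpha\beta}^2=N$. Averaging over the phases and using Lemma 2,

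$$\mathbb E_\omega\langle M_0^2\rangle\le\frac C{n\mu}\Big[\sum_\alpha s_{\alpha\alpha}^2\|p_\alpha\|^2+\sum_{\alpha\ne\beta}s_{\alpha\beta}^2\|p_\alpha\|^2\|p_\beta\|^2\Big]\prec\frac{\mu+\mu^2N}{n\mu}\prec1 .$$

This proves Eq. (2) and completes the proof. ∎

## IV. CONCLUSION

In the delocalized AAH chain, dephasing and random initial occupations suffice to give the late-time EH the local statistics of the GUE, for subsystems up to size $N^{1-\delta}$. The result holds for correlation functions and gap ratios of every order. For balanced states it also gives the smoothed ramp and plateau, the ramp length in each spectral window, and an asymptotically exact relation between that length and the entropy.

Several observations of Ref. [3] remain unproved. For half of the chain, a single occupation is no longer a small perturbation, and Lemma 4 gives no gain. At the critical point, the almost reducibility behind Lemma 2 is unavailable. The perfect Néel state has no random occupations to replace. Since we take the long-time limit first, we also obtain no estimate of the saturation times.
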